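\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A short proof of global existence for the isentropic compressible
Navier--Stokes equations with vacuum and unbounded density in a no-slip half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

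\begin{abstract}
Wang and Zhong (arXiv:2601.11852) obtained global weak solutions of small energy to the
isentropic compressible Navier--Stokes equations in a half-plane with no-slip boundary,
far-field vacuum and unbounded density. We give a short, self-contained proof of their
theorem. Smallness is needed in only one Lyapunov inequality, for the $L^2$ norms of the
velocity gradient and the pressure. The remaining bounds follow from Hardy's and
Gr\"onwall's inequalities on finite time intervals, with no decay estimates. The resulting
energy threshold is independent of the spatial moments of the density and of its higher
Lebesgue norms.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

A viscous isentropic gas in $\Omega=\{x\in\mathbb R^2:x_2>0\}$, with density $\rho\ge0$ and
velocity $u$, obeys
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\divv(\rho u)=0,\\
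(\rho u)_t+\divv(\rho u\otimes u)+\nabla P=\cL u\triangleq\mu\Delta u+(\mu+\lambda)\nabla\divv u.
\end{cases}
\end{equation}
Here $P=P(\rho)=a\rho^\gamma$, and the constants satisfy $a>0$, $\gamma>1$, $\mu>0$ and
$\mu+\lambda\ge0$. We impose
\begin{equation}\label{IB}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u|_{x_2=0}=0.
\end{equation}
The total mass will be finite, so the state at infinity is vacuum.

Finite-energy weak solutions of \eqref{NS} go back to Lions \cite{L98} and to Feireisl,
Novotn\'y and Petzeltov\'a \cite{FNP}. Hoff \cite{H95,H05} found a more regular class, with
bounded density, by estimating the material derivative $\dot u=u_t+u\cdot\nabla u$. Li and Xin
\cite{LX} treated strong solutions in the plane with far-field vacuum by combining such
estimates with time decay and spatial weights. Bresch and Burtea \cite{BB23} showed on the
torus that Hoff's estimates can be closed with $\rho_0\in L^{2\gamma}$ in place of
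$\rho_0\in L^\infty$.

At a no-slip wall the effective viscous flux contains a singular integral of the pressure,
which is unbounded on $L^\infty$. Perepelitsa \cite{P14} controlled it for positive densities
with some H\"older regularity at the wall. Wang and Zhong \cite{WZ} worked instead with
$\rho\in L^\theta$, $\theta<\infty$, and allowed vacuum; see \cite{WZ2} for the disk. Their
proof is a simultaneous bootstrap on $\|\rho\|_{L^\theta}$ and three energy functionals. It is
closed by a Green function decomposition, localization of the mass, a chain of decay estimates
and Zlotnik's inequality. Our purpose is to reach their theorem without these steps.

\subsection{Main result}

Unless a domain is indicated, spatial integrals and function spaces refer to $\Omega$, and
functions on $\Omega$ are extended by zero. We write $\|\cdot\|_p$ for the $L^p$ norm and $V$
for $D^1_0$, the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$. Set
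\begin{gather*}
\nu=2\mu+\lambda,\qquad \kappa=\frac{2\mu}{3\mu+\lambda},\qquad
\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2),\\
\cA(u,\psi)=\int\big(\mu\nabla u:\nabla\psi+(\mu+\lambda)\divv u\divv\psi\big),\qquad
C_0=\int\Big(\frac12\rho_0|u_0|^2+\frac{P(\rho_0)}{\gamma-1}\Big).
\end{gather*}
For $f\in L^2$, define
\begin{equation}\label{S}
Sf=\divv\xi-f,\qquad\text{where }\xi\in V\text{ solves }\Delta\xi=\nabla f.
\end{equation}
Odd reflection and the Calder\'on--Zygmund theorem give $\|\nabla\xi\|_p\le C\|f\|_p$ for
$1<p<\infty$. Let $\Lambda(p)$ be the norm of $S$ on $L^p$.

\begin{definition}\label{def}
A global weak solution of \eqref{NS}--\eqref{IB} is a pair $(\rho,u)$ with
$u\in L^2(0,\infty;V)$ and $(\rho,\rho u)\in C([0,\infty);H^{-1})$ that takes the data
$(\rho_0,\rho_0u_0)$ and satisfies
\begin{align*}
\int\rho\phi\,\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\rho(\phi_t+u\cdot\nabla\phi)\dd t,\\
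\int\rho u\cdot\psi\,\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\Big[\int\big(\rho u\cdot(\psi_t+u\cdot\nabla\psi)
+P\divv\psi\big)-\cA(u,\psi)\Big]\dd t
\end{align*}
for all $0\le t_1\le t_2$ and all $\phi,\psi\in C^1(\overline\Omega\times[t_1,t_2])$ of bounded
support with $\psi|_{x_2=0}=0$.
\end{definition}

\begin{theorem}\label{main}
Let $\alpha\ge1$, $\theta\ge2\gamma$ and $K\ge1$, and suppose that
\begin{equation}\label{visc}
\kappa\Lambda(p)<1\qquad\text{for }p\in\{3,\,4,\,\theta/\gamma+1\}.
\end{equation}
There is $\varepsilon>0$, depending only on $K,a,\gamma,\mu,\lambda$, with the following
property. If
\begin{equation}\label{data}
0\le\rho_0\in L^\theta,\quad \bar x^\alpha\rho_0\in L^1,\quad \int\rho_0=1,\quad u_0\in V,\quad
\|\rho_0\|_{2\gamma}+\|\nabla u_0\|_2\le K,\quad C_0\le\varepsilon,
\end{equation}
then \eqref{NS}--\eqref{IB} has a global weak solution such that, for every $T<\infty$,
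\begin{equation}\label{reg}
\begin{cases}
0\le\rho\in L^\infty(0,T;L^\theta)\cap C([0,T];L^q)\ \ (1\le q<\theta),\qquad
\bar x^\alpha\rho\in L^\infty(0,T;L^1),\\
\sqrt\rho\,u,\ \nabla u,\ \sqrt{t\rho}\,\dot u\in L^\infty(0,T;L^2),\qquad
\sqrt\rho\,\dot u,\ \sqrt t\,\nabla\dot u\in L^2(0,T;L^2).
\end{cases}
\end{equation}
Moreover, with $\eta_1=2\|\bar x^\alpha\rho_0\|_1$,
\begin{equation}\label{mass}
\int_{|x|<\eta_1(1+t)}\rho(x,t)\dd x\ge\frac12\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{WZ}. There $\alpha\in(1,2)$ and
$\theta=4\gamma(2\alpha+1)/(\alpha-1)$, so $\theta/\gamma+1=(9\alpha+3)/(\alpha-1)$. The function
called $F_P$ there is $SP$, and the viscosity hypothesis implies $\kappa\Lambda(p)\le2/3$ for the
three exponents in \eqref{visc}. The assumptions $\|\rho_0\|_\theta\le\hat\rho$ and
$\|\bar x^\alpha\rho_0\|_1+\|\nabla u_0\|_2\le M$, with $\hat\rho,M\ge1$, allow $K=\hat\rho+M$ and
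give $\eta_1\le2M$. The conclusions there are \eqref{reg} with higher powers of $\min\{1,t\}$ as
weights, and \eqref{mass} with $1/4$ and a larger radius. The time-uniform $L^\theta$ bound and
the decay rates in \cite[Section 3]{WZ} are intermediate steps, which we neither need nor prove.
\end{remark}

\begin{remark}
In \cite{WZ} the threshold may depend on the radius $\eta_0$ of a half-disk containing half of
the mass. By H\"older's inequality,
$C_0\ge\frac{a}{\gamma-1}2^{-\gamma}(\pi\eta_0^2/2)^{1-\gamma}$, so such a threshold could be chosen
to exclude all data. We make no use of this, and \eqref{data} does admit data. Fix
$u_0\in C_c^\infty$ and nonnegative, compactly supported $h_1,h_2\in L^\theta$ of unit mass,
possibly unbounded. For $\rho_0=(1-l^{-1})l^{-2}h_1(x/l)+l^{-1}h_2$ we have $C_0\to0$ as
$l\to\infty$, with $K$ fixed.
\end{remark}

\subsection{Strategy of the proof}

Write $u=z+w$, where $\cL z=\nabla P$ and $\cL w=\rho\dot u$. By \eqref{visc}, the part $z$ damps
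the pressure. A functional $\cE_1\simeq\|\nabla u\|_2^2+\|P\|_2^2$ then satisfies
\[
\cE_1'+\|\sqrt\rho\,\dot u\|_2^2\le C\|\nabla w\|_3^3\le C\cE_1^{1/2}\|\rho\|_2\|\sqrt\rho\,\dot u\|_2^2 .
\]
Since $1<2<2\gamma$, the factor $\|\rho\|_2$ is small when the energy is small and $\cE_1$ is
bounded. So this inequality closes by itself, with no reference to $L^\theta$ or to weights. All
later constants may therefore be large and depend on $T$. Hardy's inequality, which the no-slip
condition makes available, bounds $\rho\dot u$ by $\nabla\dot u$, and the $L^\theta$ bound becomes a
linear Gr\"onwall estimate.

These bounds do not control $\|\rho\|_\infty$, so we do not try to continue strong solutions.
We mollify the transport velocity and add a sink to the continuity equation. The sink restores
the damping that mollification would destroy, and it vanishes in the limit.

Several ingredients are borrowed. The two estimates for $\dot u$ are Hoff's \cite{H95}. Coupling
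them with $\|P\|_2^2$ and $\|P\|_3^3$ follows \cite{BB23,LX}; Wen and Wu \cite{WW} use the same two
functionals in the plane for bounded densities. The splitting $u=z+w$ appears in
\cite{SWZ,WZ,WZ2}. The identity in Lemma \ref{lame} is the pressure part of the decomposition in
\cite{WZ}, and we derive it from the classical ansatz of half-space elasticity. We identify the
limit pressure by comparing its $\gamma$-th root with the density, as Bresch and Burtea do in
\cite{BB20}.

Section \ref{sec2} contains the tools and the approximate problem, Section \ref{sec3} the uniform
bounds, and Section \ref{sec4} the passage to the limit.

\section{Preliminaries}\label{sec2}

\subsection{Auxiliary results and inequalities}

For $\psi\in V$, the inequalities of Hardy and Morrey read
\begin{equation}\label{HM}
\|\psi/x_2\|_2\le2\|\nabla\psi\|_2,\qquad |\psi(x)|\le Cx_2^{1/3}\|\nabla\psi\|_3 .
\end{equation}

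\begin{lemma}\label{hardy}
Let $1\le s<2\gamma$ and $1\le q<\infty$. For $\varrho\ge0$ and $\psi\in V$,
\[
\int\varrho^s|\psi|^q\le C\Big(1+\int(\bar x\varrho+\varrho^{2\gamma})\Big)\|\nabla\psi\|_2^q .
\]
\end{lemma}
\begin{proof}
Assume $\|\nabla\psi\|_2=1$. Tile $\Omega$ by dyadic squares $W$ whose side equals their distance
to $\partial\Omega$. For $k\ge2$, the scaled Sobolev inequality gives
\[
\int_W|\psi|^kx_2^{-2}\le C\Big(\int_W(|\nabla\psi|^2+|\psi|^2x_2^{-2})\Big)^{k/2}.
\]
Summing and using \eqref{HM}, we get $\int|\psi|^kx_2^{-2}\le C$. For small $\delta>0$ the number
$s'=(s-2\delta)/(1-3\delta)$ lies in $[1,2\gamma]$, and
\[
\varrho^s|\psi|^q=\big(|\psi|^{q/\delta}x_2^{-2}\big)^\delta(\varrho x_2)^{2\delta}(\varrho^{s'})^{1-3\delta}
\le|\psi|^{q/\delta}x_2^{-2}+\varrho x_2+\varrho+\varrho^{2\gamma}.
\]
Integration finishes the proof.
\end{proof}

We also use the renormalization lemma of DiPerna and Lions \cite{DL}; see also
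\cite[Lemma 2.3]{L96}.

\begin{lemma}\label{DL}
Let $u\in L^2(0,T;H^1_\loc(\mathbb R^2))$, $f\in L^\infty(0,T;L^2(\mathbb R^2))$ and
$h\in L^1(0,T;L^1_\loc(\mathbb R^2))$. Suppose that $f_t+\divv(fu)=h$ in distributions, with datum
$f_0\in L^2(\mathbb R^2)$. Then $f\in C([0,T];L^1_\loc(\mathbb R^2))$, and for $\Phi\in C^1$ with
bounded derivative,
\[
\Phi(f)_t+\divv(\Phi(f)u)=\Phi'(f)h+(\Phi(f)-f\Phi'(f))\divv u,\qquad \Phi(f)|_{t=0}=\Phi(f_0).
\]
\end{lemma}

\subsection{The effect of the boundary}

The Agmon--Douglis--Nirenberg estimate \cite{ADN} for the Dirichlet problem gives
\begin{equation}\label{ADN}
\|\nabla^2w\|_q\le C\|\cL w\|_q\qquad\text{if }w\in V,\ \cL w\in L^q,\ 1<q<\infty.
\end{equation}
(On a half-disk of radius $\eta$ the lower-order term is $C\eta^{2/q-2}\|\nabla w\|_2$, which
vanishes as $\eta\to\infty$.) The response to a pressure is explicit.

\begin{lemma}\label{lame}
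Let $f\in L^2\cap L^p$, $1<p<\infty$, and let $z\in V$ solve $\cL z=\nabla f$. Then $Sf$ is
harmonic, and
\[
\nu\divv z=f+\kappa Sf,\qquad \|\nabla z\|_p\le C\|f\|_p .
\]
\end{lemma}
\begin{proof}
Take $\xi$ from \eqref{S}, and put $h=Sf$, $\omega=\partial_1\xi^2-\partial_2\xi^1$ and
$b=(\omega,h)$. The equation $\Delta\xi=\nabla f$ is the Cauchy--Riemann system
$\partial_1h=\partial_2\omega$, $\partial_2h=-\partial_1\omega$. Thus $b$ is harmonic, $\divv b=0$
and $\partial_2b=\nabla h$. Consequently
\[
\divv(x_2b)=h,\qquad \cL(x_2b)=(3\mu+\lambda)\nabla h,\qquad
\cL\xi=\nu\nabla f+(\mu+\lambda)\nabla h .
\]
By harmonicity, $x_2|\nabla b(x)|$ is at most a constant times the mean of $|b|$ on the disk of
radius $x_2/2$ about $x$. Hence $\|\nabla(x_2b)\|_q\le C\|b\|_q\le C\|f\|_q$ for $q=2,p$. Since also
$b\in L^2$, cutting off shows that $x_2b\in V$. By uniqueness,
$\nu z=\xi-\frac{\mu+\lambda}{3\mu+\lambda}x_2b$, which gives both claims.
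\end{proof}

\subsection{The approximate problem}

Fix $0\le j\in C_c^\infty(\Omega)$ with $\int j=1$. For $n\ge1$ and $x\in\Omega$, let
\[
j_n(y)=n^2j(ny),\qquad Jf(x)=\int j_n(y)f(x-y)\dd y,\qquad J^*f(x)=\int j_n(y)f(x+y)\dd y .
\]
The operators $J$ and $J^*$ are adjoint contractions on every $L^p$. For $p<\infty$ they tend
strongly to the identity as $n\to\infty$. If $u\in V$, then $Ju$ vanishes near $\partial\Omega$ and
$\nabla Ju=J\nabla u$. On $\Omega\times(0,n)$ we solve
\begin{equation}\label{app}
\begin{cases}
\rho_t+\divv(\rho v)=-\rho g,\qquad \rho Du+\nabla Q=\cL u,\qquad u(t)\in V,\\
v=Ju,\qquad D=\partial_t+v\cdot\nabla,\qquad Q=J^*P,\qquad g=\nu^{-1}(P-JQ)_+ .
\end{cases}
\end{equation}
The data are $u_0$ and
$\rho_{0,n}=\min\{\rho_0,n\}\mathbf 1_{\{|x|<n\}}+n^{-1}e^{-|x|}$. Their energy $C_{0,n}$ tends to $C_0$,
by \eqref{HM}. Until the end of Section \ref{sec3} we write $\dot u=Du$ and
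\[
N_p=\|\nabla u\|_p+\|P\|_p,\qquad B=\frac12\cA(u,u)-\int Q\divv u .
\]
Note that $0\le g\le P/\nu$, and that the first equation of \eqref{app} gives
\begin{equation}\label{Peq}
P_t+\divv(Pv)+(\gamma-1)P\divv v=-\gamma Pg .
\end{equation}

\begin{lemma}\label{exist}
Problem \eqref{app} has a solution with $0<\rho\le C_ne^{-|x|/C_n}$, $u\in L^\infty(0,n;V)$,
$\sqrt\rho\,\dot u\in L^2(0,n;L^2)$ and $\sqrt t\,\dot u\in L^2(0,n;V)$. The functions $B$ and
$\|\sqrt\rho\,\dot u\|_2^2$ are locally absolutely continuous on $(0,n]$, and
$\limsup_{t\to0}B(t)\le B(0)$. With $C$ independent of $n$ and of the data,
\begin{gather}
\int\rho\le\int\rho_{0,n},\qquad
\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)+\int_0^t\cA(u,u)\dd s\le C_{0,n},\label{en}\\
B'+\|\sqrt\rho\,\dot u\|_2^2\le CN_3^3,\label{H1}\\
\ddt\|\sqrt\rho\,\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\le CN_4^4+\int\rho g|\dot u|^2 .\label{H2}
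\end{gather}
\end{lemma}
\begin{proof}
Given $\tilde u\in L^2(0,n;V)$, we first solve \eqref{app} with $v=J\tilde u$.

\emph{Step 1: the density.} Every spatial derivative of $v$ of positive order lies in
$L^2(0,n;L^\infty)$. So the flow $X_t$ of $v$ is a bi-Lipschitz diffeomorphism of $\Omega$ that fixes
the boundary. For $m=(\rho\circ X)\det\nabla X$, the first equation becomes
\[
m(t)=\rho_{0,n}\exp\Big(-\int_0^tg\circ X\dd s\Big).
\]
On the set $0\le m\le\rho_{0,n}$, the map $m\mapsto g\circ X_t$ is nonnegative, bounded in $L^\infty$
and Lipschitz in $L^2$. Picard iteration gives a unique solution, and $m/\rho_{0,n}$ is bounded below
and Lipschitz in time. Differentiating $Q=J^*P$, we find
\[
DQ=J^*\big(P_t+\divv(Pv)\big)+\int\nabla j_n(y)\cdot\big(v(x+y)-v(x)\big)P(x+y)\dd y .
\]
Since $\int|y||\nabla j_n|$ does not depend on $n$, \eqref{Peq} yields
\begin{equation}\label{DQ}
\|DQ\|_{p/2}\le C(\|\nabla v\|_p+\|P\|_p)\|P\|_p\qquad(p\ge2).
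\end{equation}

\emph{Step 2: the velocity.} In the second equation, replace $Q$ for the moment by
$\hat Q=Q/\max\{1,\|P\|_1/k\}$, where $k=\gamma C_{0,n}$. Write $U=u\circ X$, so that
$U_t=\dot u\circ X$. For $\Psi\in V$, put $\psi=\Psi\circ X_t^{-1}$,
$\cA_t(U,\Psi)=\cA(u,\psi)$ and $\ell_t(\Psi)=\int\hat Q\divv\psi$. The equation becomes
\begin{equation}\label{lin}
\int mU_t\cdot\Psi+\cA_t(U,\Psi)=\ell_t(\Psi)\quad(\Psi\in V),\qquad U(0)=u_0 .
\end{equation}
The forms $\cA_t$ are symmetric and uniformly coercive on $V$. By \eqref{HM}, $V$ embeds in
$H=L^2(\rho_{0,n}\dd x)$. Since $D\nabla\psi=-\nabla\psi\nabla v$, the time derivatives of the forms obey
\begin{equation}\label{forms}
|\cA_t'(U,\Psi)|\le C\int|\nabla v||\nabla u||\nabla\psi|,\qquad
|\ell_t'(\Psi)|\le C\int\big(|D\hat Q|+\hat Q|\nabla v|\big)|\nabla\psi| .
\end{equation}
In particular their norms lie in $L^2(0,n)$. Apply Galerkin's method to \eqref{lin}, on subspaces
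containing $u_0$. Testing the equation and its time derivative with $U_t$ gives
\begin{align}
\ddt\Big(\frac12\cA_t(U,U)-\ell_t(U)\Big)+\int m|U_t|^2&=\frac12\cA_t'(U,U)-\ell_t'(U),\label{I1}\\
\frac12\ddt\int m|U_t|^2+\cA_t(U_t,U_t)&=-\frac12\int m_t|U_t|^2-\cA_t'(U,U_t)+\ell_t'(U_t).\label{I2}
\end{align}
The first identity bounds $U$ in $L^\infty(0,n;V)$ and $U_t$ in $L^2(0,n;H)$. The second, multiplied
by $t$, then bounds $\sqrt t\,U_t$ in $L^2(0,n;V)$. The limit solves \eqref{lin}, and testing a
difference of solutions with itself proves uniqueness. Away from $t=0$ we have $U_t\in L^2(V)$, and
hence $(mU_t)_t\in L^2(V')$. So \eqref{I1} and \eqref{I2} hold for the limit too, the latter by
mollification in time. Integrating \eqref{I1} for the Galerkin solutions and using lower
semicontinuity shows that $\frac12\cA_t(U,U)-\ell_t(U)$ is upper semicontinuous at $t=0$.

\emph{Step 3: the fixed point.} Since $m_t\le0$, testing \eqref{lin} with $U$ gives
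\begin{equation}\label{kin}
\frac12\ddt\int\rho|u|^2+\cA(u,u)\le\int\hat Q\divv u .
\end{equation}
As $\|\hat Q\|_2\le k\|j_n\|_2$, the map $\tilde u\mapsto u$ takes values in a fixed closed ball of
$L^2(0,n;V)$.

This map is weakly sequentially continuous. Indeed, let $\tilde u^i\rightharpoonup\tilde u$. The flows
are uniformly bi-Lipschitz. By Arzel\`a--Ascoli and uniqueness for the limit flow,
$(X^i,\nabla X^i)\to(X,\nabla X)$ locally uniformly. For fixed $m$, the function $g\circ X_t$ then
converges in $L^2$, and Gr\"onwall's inequality gives $m^i\to m$ in $C([0,n];L^2)$. Thus the
coefficients of \eqref{lin} converge boundedly in measure, and $\ell_t^i(\Psi)\to\ell_t(\Psi)$. The
bounds and uniqueness of Step 2 give $U^i\rightharpoonup U$, and so $u^i\rightharpoonup u$. The ball
is weakly compact and metrizable, so the Schauder--Tychonoff theorem provides a fixed point.

At the fixed point, as long as $\|P\|_1\le k$, we have $\hat Q=Q$ and, by \eqref{Peq},
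\[
\int Q\divv u=\int P\divv v\le-\frac1{\gamma-1}\ddt\int P .
\]
With \eqref{kin} this proves \eqref{en}, whence $\|P\|_1\le(\gamma-1)C_{0,n}<k$. By continuity,
$\hat Q=Q$ on all of $[0,n]$. Finally, $\|\nabla v\|_p\le\|\nabla u\|_p$, so \eqref{DQ} and
\eqref{forms} bound the right side of \eqref{I1} by $CN_3^3$. They bound that of \eqref{I2} by
$\frac12\int\rho g|\dot u|^2+CN_4^2\|\nabla\dot u\|_2$. This gives \eqref{H1} and \eqref{H2}.
\end{proof}

\section{\textit{A priori} estimates}\label{sec3}

Let $(\rho,u)$ be the solution from Lemma \ref{exist}, with $n$ so large that $\int\rho_{0,n}\le2$,
$\|\rho_{0,n}\|_{2\gamma}\le2K$ and $C_{0,n}\le2\varepsilon$. No constant below depends on $n$. The
constants $C_T$ may depend on $T$, $\alpha$, $\theta$ and the initial data.

\begin{proposition}\label{prop}
There is $\varepsilon=\varepsilon(K,a,\gamma,\mu,\lambda)\in(0,\frac12]$ such that, under \eqref{visc}
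and \eqref{data}, for all $T\le n$,
\begin{gather}
\sup_{[0,T]}N_2^2+\int_0^T\big(\|\sqrt\rho\,\dot u\|_2^2+N_3^3\big)\dd t\le C(K),\label{A1}\\
\sup_{(0,T]}\big(\|\bar x^\alpha\rho\|_1+t\|\sqrt\rho\,\dot u\|_2^2\big)
+\int_0^Tt\|\nabla\dot u\|_2^2\dd t\le C_T,\label{A2}\\
\sup_{[0,T]}\|\rho\|_\theta\le C_T.\label{A3}
\end{gather}
\end{proposition}

Let $z\in V$ solve $\cL z=\nabla Q$, and put $w=u-z$, so that $\cL w=\rho\dot u$. Lemma \ref{lame} gives
\begin{equation}\label{flux}
\nu\divv u=Q+F,\qquad F\triangleq\kappa SQ+\nu\divv w,\qquad \|\nabla z\|_p\le C\|P\|_p .
\end{equation}
By \eqref{ADN} and the inequalities of Sobolev and H\"older,
\begin{equation}\label{w4}
\|\nabla w\|_2\le CN_2,\qquad
\|\nabla w\|_4\le C\|\nabla^2w\|_{4/3}\le C\|\rho\|_2^{1/2}\|\sqrt\rho\,\dot u\|_2 .
\end{equation}
The sink $g$ was chosen so that
\begin{equation}\label{max}
\nu(\divv v+g)=\max\{P,JQ\}+JF .
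\end{equation}
One computation now covers every norm of the pressure that we need.

\begin{lemma}
For each $p$ in \eqref{visc} there are $c,C>0$, depending only on $p,\gamma,\mu,\lambda$, such that
\begin{align}
\ddt\int P^{p-1}+c\|P\|_p^p&\le C\int P^{p-1}|J\divv w|,\label{P1}\\
\ddt\int P^{p-1}+cN_p^p&\le C\|\nabla w\|_p^p .\label{P2}
\end{align}
\end{lemma}
\begin{proof}
We have $DP=-\gamma P(\divv v+g)$ and $g\ge0$. With $\sigma=\gamma(p-1)-1>0$, \eqref{max} gives
\[
\ddt\int P^{p-1}\le-\sigma\int P^{p-1}(\divv v+g)
\le-\frac\sigma\nu\int P^{p-1}\big(P+\kappa JSQ+\nu J\divv w\big).
\]
Since $\|JSQ\|_p\le\Lambda(p)\|P\|_p$ and $\kappa\Lambda(p)<1$, we obtain \eqref{P1}. Young's inequality
and $N_p\le C(\|P\|_p+\|\nabla w\|_p)$ then give \eqref{P2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Estimate \eqref{A1}.} Put $\cE_1=B+A\|P\|_2^2$. For large $A=A(\gamma,\mu,\lambda)$ we have
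$\cE_1\simeq N_2^2$. Moreover, \eqref{H1}, \eqref{P2} with $p=3$, and \eqref{w4} give
\begin{equation}\label{lyap}
\cE_1'+\|\sqrt\rho\,\dot u\|_2^2+N_3^3\le C\|\nabla w\|_3^3\le C\|\nabla w\|_2\|\nabla w\|_4^2
\le C_*\cE_1^{1/2}\|\rho\|_2\|\sqrt\rho\,\dot u\|_2^2 .
\end{equation}
Choose $E=E(K)\ge1$ with $\cE_1(0)\le E$. As $1<2<2\gamma$, for each $\delta>0$ we have
$s^2\le\delta(s+s^{2\gamma})+C_\delta s^\gamma$ for all $s\ge0$. So, by \eqref{en},
\[
\|\rho\|_2^2\le C(\delta E+C_\delta\varepsilon)\qquad\text{whenever }\cE_1\le2E .
\]
Fix $\delta$, and then $\varepsilon$, so small that this implies $C_*(2E)^{1/2}\|\rho\|_2\le\frac12$.
Then $\cE_1$ is nonincreasing as long as $\cE_1\le2E$. By continuity $\cE_1\le E$ on $[0,n]$, and
integrating \eqref{lyap} proves \eqref{A1}. In particular $\|\rho\|_2+\|\rho\|_{2\gamma}\le C(K)$.

\emph{Estimate \eqref{A2}.} Since $|\nabla\bar x^\alpha|\le C\bar x^\alpha/(1+|x|)$, \eqref{HM} gives
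\[
\ddt\int\bar x^\alpha\rho\le\int\rho v\cdot\nabla\bar x^\alpha\le C\|\nabla u\|_3\int\bar x^\alpha\rho .
\]
By \eqref{A1}, $\|\bar x^\alpha\rho\|_1\le C_T$. Lemma \ref{hardy} now yields
\begin{equation}\label{udot}
\|\sqrt\rho\,\dot u\|_4+\|\rho\dot u\|_{\gamma+1}\le C_T\|\nabla\dot u\|_2 .
\end{equation}
The last term of \eqref{H2} therefore satisfies
\[
\int\rho g|\dot u|^2\le C\|P\|_4\|\sqrt\rho\,\dot u\|_2\|\sqrt\rho\,\dot u\|_4
\le\frac\mu2\|\nabla\dot u\|_2^2+C_T\big(N_4^4+\|\sqrt\rho\,\dot u\|_2^4\big).
\]
Put $\cE_2=\|\sqrt\rho\,\dot u\|_2^2+A_T\|P\|_3^3$ with $A_T$ large. From \eqref{H2}, \eqref{P2} with
$p=4$, and \eqref{w4},
\[
\cE_2'+\frac\mu2\|\nabla\dot u\|_2^2\le C_T\|\sqrt\rho\,\dot u\|_2^2\,\cE_2 .
\]
By \eqref{A1}, $\int_0^T\cE_2\dd t\le C_T$, and so $\liminf_{t\to0}t\cE_2=0$. Gr\"onwall's inequality
for $t\cE_2$ proves \eqref{A2}.

\emph{Estimate \eqref{A3}.} Let $\beta=(\gamma+1)/(2\gamma)<1$. The Gagliardo--Nirenberg inequality,
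\eqref{ADN} and \eqref{udot} give
\[
\|\nabla w\|_\infty\le C\|\nabla w\|_2^{1-\beta}\|\nabla^2w\|_{\gamma+1}^\beta
\le C_T\|\nabla\dot u\|_2^\beta\le C_T\big(t\|\nabla\dot u\|_2^2+t^{-\beta/(2-\beta)}\big).
\]
By \eqref{A2}, the integral of the right side over $(0,T)$ is at most $C_T$. For $p=\theta/\gamma+1$,
\eqref{P1} implies $\ddt\int\rho^\theta\le C\|\nabla w\|_\infty\int\rho^\theta$, and \eqref{A3} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We now attach the index $n$ to the approximate solutions. We pass to subsequences freely, diagonally
in $T$. A bar denotes a weak limit in space-time, and $\rho$, $u$ are the weak limits of $\rho_n$, $u_n$.

\emph{Step 1: the velocity.} The sequence $u_n$ is bounded in $L^\infty(0,T;V)$. For each $\tau>0$,
Proposition \ref{prop} and \eqref{HM} bound $\partial_tu_n=\dot u_n-v_n\cdot\nabla u_n$ in
$L^2(\tau,T;L^2_\loc(\mathbb R^2))$. By the Aubin--Lions lemma \cite{Si} and interpolation,
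\begin{equation}\label{uconv}
u_n,\,v_n\to u\quad\text{in }L^q_\loc(\mathbb R^2\times[0,T])\text{ for all }q<\infty .
\end{equation}
It follows that $\dot u_n\rightharpoonup\dot u=u_t+u\cdot\nabla u$ in $L^2(\tau,T;V)$.

\emph{Step 2: the limit pressure.} By \eqref{A1}, the functions $P_n$, $g_n$ and $\nabla v_n$ are
bounded in $L^3(\Omega\times(0,T))$. Put
\[
R=(\overline P/a)^{1/\gamma},\qquad r_n=P_n-\overline P,\qquad s_n=J_nJ_n^*r_n .
\]
By convexity, $R\ge\rho$. The first equation of \eqref{app} and \eqref{Peq} hold on all of
$\mathbb R^2$, because $v_n$ vanishes near $\partial\Omega$. Their limits, with data $\rho_0$ and
$P(\rho_0)$, are
\begin{gather}
\rho_t+\divv(\rho u)=-\overline{\rho g},\label{rholim}\\
\overline P_t+\divv(\overline Pu)+(\gamma-1)\overline P\divv u
=f\triangleq-(\gamma-1)\overline{r\divv v}-\gamma\overline{Pg}.\label{Plim}
\end{gather}
We claim that
\begin{equation}\label{claim}
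f\le-P'(R)\,\overline{\rho g}\quad\text{a.e.}
\end{equation}
The tangent inequality $P_n\ge P(R)+P'(R)(\rho_n-R)$ is equivalent to
$\gamma P_n\ge(\gamma-1)r_n+P'(R)\rho_n$. So it suffices to prove $\overline{r(\divv v+g)}\ge0$.
By \eqref{max},
\[
\nu(\divv v_n+g_n)=\overline P+\max\{r_n,s_n\}+J_nF_n+o(1)\quad\text{in }L^2(\Omega\times(0,T)).
\]
The functions $SQ_n$ are harmonic and bounded in $L^\infty(0,T;L^2)$. Together with \eqref{w4}, this
bounds $J_nF_n$ in $L^2(0,T;W^{1,4/3}_\loc(\Omega))$. On the other hand, \eqref{Peq}, the
$L^\infty(0,T;L^2)$ bound on $P_n$ and the Aubin--Lions lemma give $r_n\to0$ in
$L^2(0,T;W^{-1,4}_\loc(\Omega))$. Hence $r_nJ_nF_n\rightharpoonup0$. Since $r\max\{r,s\}\ge rs-s^2$ for
all real $r$ and $s$,
\[
\nu\,\overline{r(\divv v+g)}=\overline{r\max\{r,s\}}\ge\overline{rs}-\overline{s^2}.
\]
Multiplication by $\chi\in C_c^\infty(\Omega\times(0,T))$ commutes with $J_n$ and $J_n^*$ up to
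$O(1/n)$ in the operator norm of $L^2$. Therefore
\[
\iint\chi^2r_ns_n=\iint|J_n^*(\chi r_n)|^2+o(1)\ge\iint|J_nJ_n^*(\chi r_n)|^2+o(1)
=\iint\chi^2s_n^2+o(1).
\]
Thus $\overline{rs}\ge\overline{s^2}$, which proves \eqref{claim}.

\emph{Step 3: strong convergence of the density.} Apply Lemma \ref{DL} to \eqref{Plim}, with
$\Phi(s)=((s+\delta)/a)^{1/\gamma}$ for $s\ge0$. We have
$0\le\Phi(s)-\gamma s\Phi'(s)\le(\delta/a)^{1/\gamma}$, so \eqref{claim} gives
\[
\Phi(\overline P)_t+\divv(\Phi(\overline P)u)\le(\delta/a)^{1/\gamma}|\divv u|
-\Big(\frac{\overline P}{\overline P+\delta}\Big)^{1-1/\gamma}\overline{\rho g}.
\]
On the set $\{\overline P=0\}$ we have $P_n\to0$ in $L^1_\loc$. Since
$\rho_ng_n\le CP_n^{1+1/\gamma}$ and $P_n$ is bounded in $L^3$, $\overline{\rho g}$ vanishes there.
Letting $\delta\to0$ and subtracting \eqref{rholim}, we get
\[
(R-\rho)_t+\divv((R-\rho)u)\le0,\qquad R-\rho\ge0,\qquad(R-\rho)|_{t=0}=0 .
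\]
Test this with
\[
\phi=\chi\Big(\sqrt{1+|x|^2}\,\exp\Big(C\int_0^t\|\nabla u\|_3\dd s\Big)\Big),
\]
where $\chi\ge0$ is smooth, nonincreasing and eventually zero. By \eqref{HM},
$\phi_t+u\cdot\nabla\phi\le0$, so $\int(R-\rho)\phi\le0$ for a.e.\ $t$. As $\chi$ is arbitrary, $R=\rho$.
This says that $\rho_n^\gamma\rightharpoonup\rho^\gamma$, and uniform convexity gives
$\rho_n\to\rho$ in $L^\gamma_\loc$. By the $L^3$ bound on $P_n$,
\begin{equation}\label{Pconv}
P_n,\,Q_n\to P(\rho)\quad\text{and}\quad g_n\to0\qquad\text{in }L^2_\loc(\overline\Omega\times[0,T]).
\end{equation}

\emph{Step 4: conclusion.} In conservative form, the approximate momentum equation is
\[
(\rho_nu_n)_t+\divv(\rho_nv_n\otimes u_n)+\nabla Q_n=\cL u_n-\rho_ng_nu_n .
\]
By \eqref{uconv} and \eqref{Pconv}, the limit solves \eqref{NS} in distributions with the data
\eqref{IB}, and the continuity equation holds on all of $\mathbb R^2$. Lower semicontinuity in
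\eqref{en} and Proposition \ref{prop} gives $u\in L^2(0,\infty;V)$,
$\|\sqrt\rho\,u\|_2^2\le2C_0\le1$, and all the bounds in \eqref{reg}.

Lemma \ref{DL} gives $\rho\in C([0,T];L^1_\loc(\mathbb R^2))$. The bounds on $\bar x^\alpha\rho$ and
$\|\rho\|_\theta$ upgrade this to $C([0,T];L^q)$ for $1\le q<\theta$, which includes $q=2$. By Lemma
\ref{hardy}, $\rho u$ and $\rho|u|^2$ belong to $L^\infty(0,T;L^2)$. Hence
$(\rho u)_t\in L^\infty(0,T;H^{-1})$ and $\rho u\in C([0,T];H^{-1})$. The identities of Definition
\ref{def} then follow for all $t_1\le t_2$ by approximation of the test functions.

Finally, test the continuity equation with cut-off versions of $1$ and $|x|$. This gives
$\int\rho=1$ and
\[
\int|x|\rho(x,t)\dd x\le\int|x|\rho_0+\int_0^t\|\sqrt\rho\,u\|_2\dd s\le\frac{\eta_1}2(1+t).
\]
Chebyshev's inequality yields \eqref{mass}.\qed

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of
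elliptic partial differential equations satisfying general boundary conditions II,
Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{BB20} D. Bresch and C. Burtea, Global existence of weak solutions for the anisotropic
compressible Stokes system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020); arXiv:1907.09171.
\bibitem{BB23} D. Bresch and C. Burtea, Extension of the Hoff solutions framework to cover
Navier--Stokes equations for a compressible fluid with anisotropic viscous-stress tensor,
arXiv:2109.06498.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and
Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined
weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.
\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional
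compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{H05} D. Hoff, Compressible flow in a half-space with Navier boundary conditions,
J. Math. Fluid Mech. 7 (2005), 315--338.
\bibitem{LX} J. Li and Z. Xin, Global well-posedness and large time asymptotic behavior of classical
solutions to the compressible Navier--Stokes equations with vacuum, Ann. PDE 5 (2019), Paper No. 7.
\bibitem{L96} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.
\bibitem{L98} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.
\bibitem{P14} M. Perepelitsa, Weak solutions of the Navier--Stokes equations for compressible flows in
a half-space with no-slip boundary conditions, Arch. Ration. Mech. Anal. 212 (2014), 709--726.
\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
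\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D
compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.
\bibitem{WZ} S. Wang and X. Zhong, Global weak solutions to the isentropic compressible Navier--Stokes
equations with vacuum and unbounded density in a half-plane under Dirichlet boundary conditions,
arXiv:2601.11852.
\bibitem{WZ2} S. Wang and X. Zhong, Global weak solutions with vacuum for isentropic compressible
Navier--Stokes and Navier--Stokes--Poisson equations in the unit disk under Dirichlet boundary
conditions, arXiv:2611.01792.
\bibitem{WW} H. Wen and J. Wu, Global strong solutions to isentropic compressible Navier--Stokes
equations under a scaling-invariant smallness condition in $\mathbb R^2$, arXiv:2611.22324.
\end{thebibliography}

\end{document}
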